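\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\vph}{\varphi}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Exact second R\'enyi entropy of the superintegrable\\ Chiral Potts chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a closed formula for $\Tr\rho^2$, where $\rho$ is the reduced density
matrix of a long block of the superintegrable $\Zm_N$-chiral Potts chain. It holds
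for every $N$ and throughout both massive phases. The operator which exchanges two
copies of a half chain generates a representation of Onsager's algebra on three
free fermions, and we prove that its vacuum expectation values obey Wick's theorem.
For $N=3$ the formula agrees with all seven orders of Baxter's series for the Corner
Transfer Matrix eigenvalues.
\end{abstract}

\section{Introduction}

The reduced density matrix of one half of a massive integrable chain is expected to
have the spectrum of the product $M$ of four Corner Transfer Matrices (CTM)
\cite{NO}. If the Boltzmann weights depend only on rapidity differences, the levels
of $\log M$ are equally spaced and the entanglement entropies follow. The chiral
Potts model lacks this property, and for $N\ge3$ its CTM has yielded only finite
series \cite{B93,B07}. Ritter and von Gehlen \cite{RG} compared Baxter's
seventh-order series for $N=3$ with numerical density matrix eigenvalues of a short
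chain and found close agreement.

Here we give an exact result on this spectrum. For the superintegrable chain we
calculate the sum of the squared eigenvalues, and so the R\'enyi entropy
$-\log\Tr\rho^2$, for all $N$ and all couplings $\lam\ne1$. The result is stated in
Section~2 and proved in Sections~3--7. The proof does not use the CTM and makes no
analyticity assumption, so the comparison with Baxter's series in Section~8 is an
independent check.

\section{The superintegrable chiral Potts chain}

Von Gehlen and Rittenberg \cite{GR} found $\Zm_N$-chains whose two parts satisfy the
Dolan--Grady relations \cite{DG} and hence generate Onsager's algebra \cite{Dav}.
Their spectrum was obtained by Albertini, McCoy and Perk \cite{AMP}. Baxter derived
the order parameters \cite{B05} and later proposed to adjoin a spin operator to
Onsager's algebra \cite{B09}. Iorgov {\it et al.} \cite{Ior} used this extension to
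calculate spin matrix elements. We take up Baxter's idea, with an exchange operator
in place of the spin.

The density matrix spectrum and the R\'enyi entropies are known in the Ising case
$N=2$ \cite{Pes,FIK}. For general $N$, Jones, Prakash and Fendley \cite{JPF} found
the entanglement spectrum for a single Onsager generator, whose ground state is a
finite matrix product. For $N\ge3$ and generic $\lam$ we know of no earlier closed
formula for an entanglement entropy.

Let $\om=e^{2\pi i/N}$. On a ring of $L$ sites take the usual operators with
$Z_jX_j=\om X_jZ_j$ and $X_j^N=Z_j^N=1$. Put $U_{2j-1}=Z_j$ and
$U_{2j}=X_jX_{j+1}^{-1}$, so that $U_mU_{m+1}=\om U_{m+1}U_m$. The operator
\begin{equation}
 h_m=\frac{N-1}{2N}+\sum_{l=1}^{N-1}a_l\,U_m^l,\qquad a_l=\frac1{N(\om^{-l}-1)},
\end{equation}
has the eigenvalue $n/N$ when $U_m=\om^n$, $0\le n<N$. Up to an additive constant
and a factor 4, the superintegrable hamiltonian of \cite{RG} is
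\begin{equation}
 H=A_0+\lam A_1,\qquad A_0=\sum_j h_{2j-1},\qquad A_1=\sum_j h_{2j}.
\end{equation}
In order to treat both phases together we write $H\propto D+\mu B$, where
\[
 (D,B,\mu)=(A_0,A_1,\lam)\ \ \mbox{for }\lam<1,\qquad
 (D,B,\mu)=(A_1,A_0,1/\lam)\ \ \mbox{for }\lam>1 .
\]
Since $U_m^l$ shifts the eigenvalues of its neighbours cyclically,
\begin{equation}\label{quad}
 \Big(\alpha-\frac lN\Big)\Big(\alpha-\frac lN+1\Big)U_m^l=0
 \qquad\mbox{for }\alpha=\ad h_{m-1}\ \mbox{ and for }\ \alpha=-\ad h_{m+1}.
\end{equation}
So $B$ splits term by term as $B=B_0+B_++B_-$, with $[D,B_0]=0$ and
$[D,B_\pm]=\pm B_\pm$, cf.\ \cite{VOF}. This gives the Dolan--Grady relation
$(\ad D)^3B=[D,B]$, and likewise $(\ad B)^3D=[B,D]$.

The Lie algebra defined by these two relations is \cite{Dav,DR}
\begin{equation}\label{loop}
 \cA=\Cm[c]\,e_3\oplus s\,\Cm[c]\,e_1\oplus s\,\Cm[c]\,e_2,\qquad
 D=e_3,\qquad B=c\,e_3+s\,e_1 .
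\end{equation}
Here $c=\cos\theta$, $s=\sin\theta$ and $[e_a,e_b]=i\sum_d\epsilon_{abd}e_d$. We
use the same letter for an element of $\cA$ and for the operator representing it.

Let $D_m=\cos m\theta\,e_3+\sin m\theta\,e_1$. Conjugation by $e^{i\pi D}$ takes
$D_m$ to $D_{-m}$, and conjugation by $e^{i\pi B}$ takes it to $D_{2-m}$. These are
the pivot relations of \cite{JPF}. The mutually commuting hermitian operators
\[
 G_m=\sin m\theta\;e_2=\tfrac12\,e^{-i\pi D/2}(D_m-D_{-m})\,e^{i\pi D/2}
\]
are therefore reached from $D$ and $B$ by at most $m+1$ conjugations, each by a
product of commuting local unitaries. So $G_m$ is the sum of the translates of two
operators of norm $\le\frac12$, each acting on at most $m+3$ consecutive sites. In
particular
\begin{equation}
 \Gamma(\mu)=\arg(1+\mu e^{i\theta})\,e_2=\sum_{m\ge1}\frac{(-1)^{m-1}\mu^m}{m}\,G_m
\end{equation}
converges in norm for $|\mu|<1$. It generates the rotation
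\begin{equation}\label{rot}
 e^{i\Gamma}(D+\mu B)\,e^{-i\Gamma}=\varepsilon\,e_3,\qquad
 \varepsilon=\sqrt{1+2\mu c+\mu^2},
\end{equation}
and the right hand side commutes with $D$ and with the charge $\prod_jZ_j$.

For $\lam<1$ the kernel of $D$ is spanned by the product state $\ket0$ with all
$Z_j=1$. For $\lam>1$ it is spanned by the $N$ product states $\ket a$ with all
$X_j=\om^a$, and contains one vector of each charge. Hence
\begin{equation}\label{state}
 \ket v=e^{-i\Gamma}\ket0\quad(\lam<1),\qquad
 \ket v=e^{-i\Gamma}\,N^{-1/2}\sum_{a\in\Zm_N}\om^{aQ}\ket a\quad(\lam>1)
\end{equation}
are normalized, translation invariant eigenvectors of $H$, for any $Q\in\Zm_N$. They
are the analytic continuations of the lowest states at small $\mu$. In the massive
phases they remain the lowest states \cite{AMP}, whereas in the incommensurate phase
($0.9013<\lam<1.1095$ for $N=3$) other levels lie below them. We shall only use the
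definition (\ref{state}).

\begin{theorem}
Let $N\ge2$, $\lam>0$, $\lam\ne1$, and define $\gamma$ by
$e^\gamma=(1+\lam)/|1-\lam|$, i.e.\ $\mu=\tanh(\gamma/2)$. Let $\rho_\ell$ be the
reduced density matrix of $\ell$ consecutive sites in the state $\ket v$. For
$\ell\to\infty$ and $L-\ell\to\infty$,
\begin{equation}\label{main}
 \Tr\rho_\ell^2\;\longrightarrow\;
 \left(\frac{\sinh\gamma}{N\sinh(\gamma/N)}\right)^{1/4}\times
 \begin{cases}
 \dfrac{\cosh(\gamma/2N)}{\cosh(\gamma/2)}&\mbox{for }\lam<1,\\[4mm]
 \dfrac{\sinh(\gamma/2N)}{\sinh(\gamma/2)}&\mbox{for }\lam>1.
 \end{cases}
\end{equation}
\end{theorem}

\section{From a long block to a half chain}

We take two copies of the chain. From now on $h_m$ and the elements of $\cA$ stand
for sums over both copies, and $\ket0$ for $\ket0\otimes\ket0$. If $T_\ell$
exchanges the copies on the block, $\Tr\rho_\ell^2$ is the expectation value of
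$T_\ell$ in $\ket v\otimes\ket v$. On the infinite chain let $T$ exchange the copies
on all sites $j\ge1$, and define the formal power series
\begin{equation}\label{Pdef}
 P(\mu)=\bra0\,e^{i\ad\Gamma(\mu)}\,T\,\ket0 .
\end{equation}
A local term which is symmetric in the copies and lies on one side of the cut
commutes with $T$. So each coefficient of $P$ is a finite sum.

\begin{lemma}\label{lim}
If $P$ is the Taylor series of a real analytic function on $(-1,1)$, then
$\Tr\rho_\ell^2$ tends to $P(\mu)^2$ for $\lam<1$ and to $P(\mu)^2/N$ for $\lam>1$.
\end{lemma}

\begin{proof}
Write $e^{i\ad\Gamma}T=OT$. To any fixed order in $\mu$ the operator $O$ is local.
To that order, and for large $\ell$ and $L-\ell$, we have
$e^{i\ad\Gamma}T_\ell=OO'T_\ell$, where $O'$ acts near the other end of the block.
It is a translate of $O$, because the exchange of the entire copies commutes with
$\Gamma$. For $\lam<1$ the expectation value is thus $P^2$. For $\lam>1$ we need the
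elements $\bra{a',b'}OO'T_\ell\ket{a,b}$. The sites outside the block enforce
$(a',b')=(a,b)$ and those inside enforce $(a',b')=(b,a)$. This leaves $N$ terms,
each equal to $P^2$ and of weight $N^{-2}$. So every Taylor coefficient of
$\Tr\rho_\ell^2$ at $\mu=0$ converges to the asserted value.

The function $\Tr\rho^2_\ell$ extends holomorphically to $|\mu|<1$. By Vitali's
theorem it remains to bound it, uniformly in $\ell$ and $L$, in a disc around each
real $\mu_0\in(-1,1)$. Since the $G_m$ commute and $e^{-i\Gamma(\mu_0)}$ is unitary,
it suffices to bound $\|e^{i\ad\Delta}T_\ell\|$ for
$\Delta=\Gamma(\mu)-\Gamma(\mu_0)$.

We use the standard estimate of \cite[Thm.~6.2.4]{BR}. Write
$\Delta=\sum_I\Delta_I$, with $\Delta_I$ acting on the arc $I$, and choose $a>0$
with $e^a|\mu_0|<1$. In a small disc around $\mu_0$,
\[
 \kappa=\sum_{I\ni j}\|\Delta_I\|\,e^{a|I|}
 \le\sum_{m\ge1}\frac{2(m+3)}m\,e^{a(m+3)}\,|\mu^m-\mu_0^m|\le\frac a4 .
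\]
In a multiple commutator with $T_\ell$, each arc must meet an earlier arc or one of
the four sites next to the two cuts. Using
$(4+\sum_i|I_i|)^n\le n!\,a^{-n}\exp(4a+a\sum_i|I_i|)$ we get
$\|(\ad\Delta)^nT_\ell\|\le e^{4a}\,n!\,(2\kappa/a)^n$. Hence
$\|e^{i\ad\Delta}T_\ell\|\le2e^{4a}$.
\end{proof}

It remains to calculate the formal series $P$.

\section{The exchange operator and three free fermions}

We label the states of one copy of the infinite chain by heights. Let $m$ run over
the indices which occur in $B$, and let $\ket k=\prod_mU_m^{k_m}\ket0$, where
finitely many $k_m\in\Zm_N$ are nonzero. The terms of $D$ are diagonal:
$h_{m+1}=n_{m+1}/N$, with $n_{m+1}\equiv k_{m+2}-k_m$ and $0\le n_{m+1}<N$. We call
$n_{m+1}$ the number of particles between the two heights.

Let $T'$ exchange the heights $k_m$ and $k'_m$ of the two copies for all $m>0$. For
$\lam>1$ we have $T=T'$. For $\lam<1$ the height states are the states of zero
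charge, and between them $T$ acts as $\delta_{k_0,k_0'}T'$. All other operators
conserve the charge of each copy, so we may use this form.

An {\it exchange operator of width} $W$ is an operator $OT'$, where $O$ acts on a
window of $W$ consecutive heights, extending to both sides of $m=0$, and is diagonal
in the first and the last of these heights. Thus $T$ has width at most 3.
Commutation with a term of $D$ keeps the window. Commutation with a term of $B$
increases the width by at most one.

The operator $T$ commutes with all $h_m$ except $h_0$. The difference $h_0-Th_0T$ is
a function of the $X_j$ and so commutes with $A_1$. Its eigenvalues have the form
$(n_1+n_2-n_3-n_4)/N$, with $0\le n_i<N$ and $n_1+n_2\equiv n_3+n_4$ modulo $N$, so
they are $0$ or $\pm1$. Therefore
\begin{equation}\label{rel}
 [A_0,T]=0,\qquad(\ad A_1)^3\,T=[A_1,T].
\end{equation}
We now construct the universal representation of $\cA$ with these relations.

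Let $\psi_a(y)=\sum_{r\in\Zm+1/2}\psi_{a,r}\,y^{-r-1/2}$, $a=1,2,3$, be fermions
with $\{\psi_{a,r},\psi_{b,r'}\}=\delta_{ab}\delta_{r+r',0}$. They act on the Fock
space $\cV$, whose vacuum $\Omega$ is annihilated by the modes with $r>0$. As usual
$L_0$ measures the level, and $L_{-1}$ is defined by $L_{-1}\Omega=0$ and
$[L_{-1},\psi_a(y)]=\partial_y\psi_a(y)$. We write $\psi=\psi_3$,
$\psi_\pm=(\psi_1\pm i\psi_2)/\sqrt2$ and
\[
 J^3=\;:\!\psi_+\psi_-\!:\,,\qquad J^+=J^1+iJ^2=\sqrt2\,\psi\psi_+,\qquad
 J^-=J^1-iJ^2=\sqrt2\,\psi_-\psi .
\]
A Laurent series $Y=\sum_aY_a(y)e_a$ acts on $\cV$ as $\Res\sum_aY_aJ^a\,dy$, all
residues being taken at $y=0$. This is a representation of $\widehat{sl}_2$ of level
two, with central term $\Res\,\partial_yY\cdot\tilde Y\,dy$ in $[Y,\tilde Y]$. The
fermions transform in the adjoint representation.

Put $\eta=e_3+ie_1$ and $\bar\eta=e_3-ie_1$, so that $[e_2,\eta]=\eta$ and
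$\eta\cdot\eta=0$. We take $\bar\eta$ and $\eta/y$ as the lowering Chevalley
generators and use two standard facts.
\begin{itemize}
\item The even and the odd half of $\cV$ are irreducible integrable modules, with
highest weight vectors $\Omega$ and $(\psi_{3,-1/2}+i\psi_{1,-1/2})\Omega$
\cite{KP}.
\item Under the two lowering generators, such a module is presented by the Serre
relations and by the integrability conditions on its highest weight vector
\cite[Thm.~9.11, Cor.~10.4]{Kac}. These say that the vector is annihilated by
$\bar\eta$ and $(\eta/y)^3$ in the even case, and by $\eta/y$ and $\bar\eta^3$ in
the odd case.
\end{itemize}
Let $V$ be the even half for $\lam<1$ and the odd half for $\lam>1$. Let $\sigma$ be
its highest weight vector, of level $d_0=0$ or $\frac12$ respectively. We let $\cA$
act on $V$ by substituting
\begin{equation}\label{cs}
 c=\coth\frac y2,\qquad s=\frac i{\sinh(y/2)},\qquad\mbox{so that}\qquad
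 \partial_yc=\frac{s^2}2,\quad\partial_ys=-\frac{sc}2 .
\end{equation}
On $\cA$ the central term is the residue of a polynomial in $c$ times $dc$, so it
vanishes.

\begin{lemma}\label{mod}
There is a linear map $\pi$ on $V$ with $\pi(\sigma)=T$ and $\pi(Yx)=[Y,\pi(x)]$ for
all $Y\in\cA$. If $x$ has level at most $d$, then $\pi(x)$ is a sum of exchange
operators of width at most $d+3$.
\end{lemma}

\begin{proof}
We first check that $A_0\sigma=0$ and $A_1^3\sigma=A_1\sigma$. By (\ref{cs}),
$B=2\eta/y+by+O(y^3)$ with $b\cdot\eta=\frac14$, and so $[[b,\eta],\eta]=-\eta/4$.
For $\lam>1$ we have $B\sigma=0$, and $D^3\sigma=D\sigma$ because the states of
level $\frac12$ have spin one. For $\lam<1$ we have $D\Omega=0$. Writing $\xi$ for
the operator $\eta/y$, we find
\[
 B\Omega=2\xi\Omega,\qquad B\xi\Omega=2\xi^2\Omega+\tfrac14\Omega,\qquad
 B\xi^2\Omega=\tfrac14\xi\Omega,
\]
and hence $B^3\Omega=B\Omega$.

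Let $\mathcal M$ be the $\cA$-module with one generator and only these two
relations. Let $\mathcal M_n$ be spanned by the words of length $\le n$ in $D,B$
applied to the generator. In the associated graded module the Dolan--Grady relations
become the Serre relations (cf.\ \cite{Sto}), and the two relations become the
integrability conditions. So $\dim\mathcal M_n\le\dim V_n$, where $V_n$ is spanned
by at most $n$ lowering generators applied to $\sigma$.

On the other hand, $D$ and $B$ equal $\bar\eta/2$ and $2\eta/y$ up to terms which
decrease the principal degree $2L_0-e_2$. By induction on $n$, the natural map sends
$\mathcal M_n$ onto $V_n$. Thus $\mathcal M\cong V$, and $\pi$ exists by
(\ref{rel}).

The level above $d_0$ counts the factors $\eta/y$. Moreover $D$ keeps the level and
$B$ raises it by at most one. So the same induction expresses a vector of level
$\le d$ by words with at most $d$ letters $B$. This gives the bound on the width.
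\end{proof}

The representation $V$ does not depend on $N$. All dependence on $N$ lies in the
functional
\begin{equation}
 f(x)=\bra0\pi(x)\ket0,\qquad\mbox{for which}\qquad P=f(e^{i\Gamma}\sigma).
\end{equation}
We extend $f$ by zero to the other half of $\cV$.

\section{Symmetries of the vacuum expectation values}

Write $\cV=\cV_\perp\otimes\cV_3$, where $\cV_\perp$ is generated by $\psi_\pm$ and
$\cV_3$ by $\psi$. We put $\delta=y-y'$, and $c',s',t'$ denote the values of $c,s,t$
at $y'$. Let $f_\perp$ and $\vph^0_\nu$ be the functionals on the two factors which
equal 1 on the vacuum and are given by Wick's theorem with the contractions
\begin{equation}
 \langle\psi_+(y)\psi_-(y')\rangle=\frac1{2\sinh(\delta/2)},\qquad
 \langle\psi(y)\psi(y')\rangle=S_\nu(\delta)=\frac\nu2\coth\frac{\nu\delta}2 .
\end{equation}
Here $\nu>0$ is a parameter. We set $\vph_\nu=\vph_\nu^0$ for $\lam<1$ and
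$\vph_\nu=\vph^0_\nu\circ\psi_{1/2}$ for $\lam>1$. Our aim is to prove that
$f=f_\perp\otimes\vph_{1/N}$. Wick's theorem gives three properties.
\begin{itemize}
\item[(a)] For $\chi\in\cV_3$, the function $\vph_\nu(\psi(y)\chi)$ is a polynomial
in $\coth(\nu y/2)$. Its limits for $y\to\pm\infty$ are opposite if $\lam<1$ and
equal if $\lam>1$. Indeed
$\vph^0_\nu(\psi(y)\chi)\to\pm\frac\nu2\vph_\nu^0(\psi_{1/2}\chi)$, while
$\{\psi_{1/2},\psi(y)\}=1$ and $\psi_{1/2}^2=0$.
\item[(b)] $\vph_\nu=\vph_1\circ\nu^{L_0-d_0}$.
\item[(c)] $f_\perp(c^ne_3\,x)=0$ for $n\ge0$, and $(f_\perp\otimes\vph_1)(Yx)=0$
for all $Y\in\cA$. Indeed $f_\perp(J^3(y)x)\in s^2\Cm[c]$ and
$(f_\perp\otimes\vph_1)(J^\pm(y)x)\in s\,\Cm[c]$. By (\ref{cs}) we are again taking
the residue of a polynomial in $c$ times $dc$.
\end{itemize}

\begin{lemma}\label{sym}
Let $\vph$ be the restriction of $f$ to $\cV_3$. Then $f=f_\perp\otimes\vph$ and
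$\vph\circ L_{-1}=0$.
\end{lemma}

\begin{proof}
The only height state without particles is $\ket0$. So if $Y$ is a sum of local
terms which commute with $D$, then $\bra0[Y,R]\ket0=0$ for every exchange operator
$R$. With $e_\pm=e_1\pm ie_2$, define for $n\ge0$
\begin{equation}\label{EF}
 E_n=(\ad B_0)^nB_+=\tfrac12c^ns\,e_+,\qquad F_n=E_n^\dagger=\tfrac12c^ns\,e_- .
\end{equation}
The elements $D$, $B_0$ and $[E_n,F_0]$ are sums of this kind, and they span
$\Cm[c]e_3$. Hence $f(c^ne_3\,x)=0$ for $n\ge0$.

The case $n=0$ shows that $f$ vanishes on the eigenspaces of $e_3$ with nonzero
eigenvalue. By the boson--fermion correspondence, the kernel of $e_3$ in $\cV_\perp$
is generated from the vacuum by the $y^{-n}e_3$, $n\ge1$. By induction on the level
it is also generated by the $c^ne_3$. Comparing with (c) we get
$f=f_\perp\otimes\vph$.

For the second statement we use a boost operator \cite{Th}, namely the first moment
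of the $U(1)$-invariant clock hamiltonian of \cite{VOF}. In each copy let
\[
 g_m=\sum_{l=1}^{N-1}\Big(\frac{2l}N-1\Big)a_lU_m^l,\qquad
 I_m=[h_{m-1},h_m]+[h_m,h_{m+1}]-g_m .
\]
Subtracting the two equations (\ref{quad}) gives $[h_{m-1}+h_{m+1},I_m]=0$. So
\[
 K_0=\sum_{m\ \rm even}mI_m-\sum_{m\ \rm odd}m\,g_m,\qquad
 K_1=\sum_{m\ \rm odd}mI_m-\sum_{m\ \rm even}m\,g_m
\]
commute term by term with $A_0$ and $A_1$ respectively, and $K_0-K_1=[A_0,A_1]$. We
sum them over the copies. Since $K_0$ does not contain $U_0$, it commutes with $T$.

Let $K$ be the one of $K_0,K_1$ which commutes with $D$. Then
\[
 [K,D]=0,\qquad[K,B]=[[D,B],B]=s^2e_3-sc\,e_1=2\,\partial_yB .
\]
These are also the commutators of $-2L_{-1}$ with $D$ and $B$. For $\lam<1$ we have
$[K,T]=0$ and $L_{-1}\sigma=0$. For $\lam>1$ we have $[K,T]=[[D,B],T]$. Here
$[D,B]=-2e_2/y+O(y)$, so that
\[
 [D,B]\,\sigma=-2\,(\psi_{3,-3/2}+i\psi_{1,-3/2})\,\Omega=-2L_{-1}\sigma .
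\]
In both cases induction on words gives $\pi(-2L_{-1}x)=[K,\pi(x)]$ for all $x\in V$.
By the first remark of the proof, $f\circ L_{-1}=0$.
\end{proof}

\section{Strings and Wick's theorem}

In this section $\nu=1/N$ and $t=e^{y/N}$, so that $c=(t^N+1)/(t^N-1)$. Generating
functions of Onsager elements are known to create exact $N$-strings \cite{VOF}. We
need the explicit action on $\ket0$ of
\[
 E(c)=\sum_{n\ge0}E_n\,c^{-n-1},\qquad F(c)=\sum_{n\ge0}F_n\,c^{-n-1}.
\]
We call a state of one copy with exactly $N$ particles a {\it string}. Its heights,
lifted to integers, rise monotonically from $0$ to $N$. The number of heights
strictly between $0$ and $N$ is its length, which is at least one. Put
\[
 z_k(t)=\frac{1-t}{1-\om^{-k}t},\qquad
 \ket t=\sum_{\rm strings}\prod_mz_{k_m}(t)\,\ket k,\qquad
 \bra{t'}=\sum_{\rm strings}\prod_mz_{-k_m}(t')\,\bra k .
\]
These are power series in $y$ and $y'$ without constant term.

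\begin{lemma}\label{str}
In one copy, $E(c)\ket0=\frac12\ket t$ and $\bra0F(c')=\frac12\bra{t'}$.
\end{lemma}

\begin{proof}
We drop the constant part of $B_0$, so that $E_n\ket0=B_0^nB_+\ket0$. The operator
$B_+$ creates a single height $k'$ with amplitude $a_{k'}$. On strings, $B_0$ changes
one height from $k$ to $k'\ne k$, keeping monotonicity, with amplitude $a_{k'-k}$.
We use the identity
\[
 a_{k'-k}\,\frac{z_k(t)}{z_{k'}(t)}=a_{k'-k}-\frac1N\,\frac t{\om^k-t}.
\]
For a given final string put $k'=k_m$, and sum over all $m$ and all $k\ne k_m$ with
$k_{m-2}\le k\le k_{m+2}$. Since $a_l+a_{-l}=-1/N$, the first terms give $-1/N$ for
each particle. In the second terms each residue $k$ modulo $N$ occurs twice. The
total is $-1-2t^N/(1-t^N)=c$.

All initial states in this sum are strings, unless the final string has length one
and $k=0$ or $k=N$. Each of these two terms contributes the amplitude of
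$B_+\ket0$. Therefore $B_0\ket t+2B_+\ket0=c\ket t$. Expanding in $1/c$ gives the
first formula, and the second is its adjoint.
\end{proof}

\begin{lemma}\label{two}
Let $\chi\in\cV_3\cap V$ have level $d$. Then
$\vph(\psi(y)\psi(y')\chi)-\vph(\chi)S_\nu(\delta)$ is a rational function of $t$
and $t'$. Its poles, on the product of the two Riemann spheres, lie only at $t^N=1$
and $t'^N=1$. The poles in $t$ have order at most $d+4$.
\end{lemma}

\begin{proof}
Let $R$ be an exchange operator of width $W$. We have $\bra0E(c)=0$ and
$F(c')\ket0=0$. By Lemma~\ref{str}, $\bra0[E(c),R]\ket0$ is a polynomial of degree
$\le W$ in the $z_k(t)$, and $\bra0[F(c'),R]\ket0$ is a polynomial in the $z_k(t')$.
Next,
\[
 \bra0[E(c),[F(c'),R]]\ket0=\bra0RF(c')E(c)\ket0-\bra0F(c')RE(c)\ket0 .
\]
A string whose nonzero heights avoid the window contributes equally to both terms
and drops out. Among the translates of a string of length $r$, exactly $W-1+r$ meet
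the window. With $\zeta_k=z_k(t)z_{-k}(t')$ we obtain
\begin{equation}\label{lat}
 \bra0[E(c),[F(c'),R]]\ket0=\frac12\bra0R\ket0\,\big((W-1)\Sigma_0+\Sigma_1\big)
 -\frac14\,{\sum_{\alpha,\beta}}'\;{}_\beta\bra{t'}R\ket t_\alpha .
\end{equation}
Here $\alpha,\beta$ label the copies, the prime restricts both strings to meet the
window, and
\[
 \Sigma_0=\prod_{k=1}^{N-1}\frac1{1-\zeta_k}-1,\qquad
 \Sigma_1=(\Sigma_0+1)\sum_{k=1}^{N-1}\frac{\zeta_k}{1-\zeta_k},\qquad
 \frac1{1-\zeta_k}=\frac{(1-\om^{-k}t)(1-\om^kt')}{(1-\om^{-k})(t-\om^kt')}.
\]

In the primed sum the two strings must coincide outside the window. If they stick
out on the left we need $\alpha=\beta$. If they stick out on the right we need
$\alpha\ne\beta$, because $R$ exchanges the copies there. So {\it they cannot stick
out on both sides}. The sum over the protruding part therefore produces each factor
$(1-\zeta_k)^{-1}$ at most once. The part inside the window gives a polynomial in
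the $z_k(t)$ and $z_k(t')$, of degree $\le W$ in the former.

Thus $\Sigma_1$ is the only term in (\ref{lat}) with double poles at $t=\om^kt'$.
Evaluating the product directly and the sum by partial fractions, we find
\[
 \Sigma_0+1=\frac{(1-t^N)(1-t'^N)(t-t')}{N(1-t)(1-t')(t^N-t'^N)},\qquad
 \sum_{k=1}^{N-1}\frac{\zeta_k}{1-\zeta_k}
 =\frac{N(1-t)(1-t')}{t-t'}\,(S_1-S_\nu),
\]
and hence
\begin{equation}\label{Sig}
 \tfrac12\,(c-c')\,\Sigma_1=S_\nu(\delta)-S_1(\delta).
\end{equation}

We now pass to the fermions. On $V$ the last expressions in (\ref{EF}) define $E_n$
and $F_n$ for all $n\in\Zm$, and by (\ref{cs})
\[
 \cE(c)=\sum_{n\in\Zm}E_nc^{-n-1}=-\frac{J^+(y)}s,\qquad
 \cF(c)=\sum_{n\in\Zm}F_nc^{-n-1}=-\frac{J^-(y)}s .
\]
Since $c-c'=ss'\sinh(\delta/2)$, Lemma~\ref{sym} gives
$\vph(\psi(y)\psi(y')\chi)=(c-c')\,f(\cE(c)\cF(c')\chi)$, both sides being expanded
in $|y'|<|y|$.

Write $\cE=E+E^>$ and $\cF=F+F^>$. The coefficient of $c^j$ in $E^>$ or $F^>$ lowers
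the level by at least $j$. So on a vector of level $\le d$ these operators give
polynomials in $c$ of degree $\le d$, with coefficients of level $\le d$. The
commutators are
\[
 [E_m,F_n]=\tfrac12c^{m+n}s^2e_3-\tfrac12m\,\delta_{m+n,0}
 +\tfrac12(m+1)\,\delta_{m+n,-2}.
\]
The first term does not contribute on $\chi$, because $f_\perp(J^3(y)\Omega)=0$.
Summing the others over $m<0\le n$ yields
\[
 f\big([E^>(c),F(c')]\chi\big)=\frac{1-cc'}{2(c-c')^2}\,\vph(\chi)
 =\frac{S_1(\delta)}{c-c'}\,\vph(\chi).
\]
Altogether, with $E,E^>$ taken at $c$ and $F,F^>$ at $c'$,
\[
 \vph(\psi(y)\psi(y')\chi)=\vph(\chi)S_1(\delta)
 +(c-c')\,f\big((EF+EF^>+FE^>+E^>F^>)\chi\big).
\]
We insert the lattice expressions, with $W\le d+3$ by Lemma~\ref{mod}. By
(\ref{Sig}), the term $\Sigma_1$ turns $S_1$ into $S_\nu$. The remaining poles at
$t=\om^kt'$ are simple and are cancelled by the factor $c-c'$. This factor raises
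the order of the poles at $t^N=1$ by one. All terms are finite when $t$ or $t'$ is
$0$ or $\infty$.
\end{proof}

\begin{lemma}\label{wick}
$\vph=\vph_{1/N}$.
\end{lemma}

\begin{proof}
Let $\chi\in\cV_3$ be a monomial of level $d$ in $p$ creation modes, and let
$u_\chi(y)=\vph(\psi(y)\chi)$. We claim that $u_\chi$ is a rational function of $t$
whose only possible pole is $t=1$. By Lemma~\ref{sym},
\begin{equation}\label{der}
 \partial_y^{\,n}u_\chi=(-1)^n\,u_{L_{-1}^n\chi}.
\end{equation}
For $p=0$ this shows that $u_\chi$ is constant. For $p\ge1$ write
$\chi=\pm\psi_{-r}\chi'$, where $r$ is the largest mode number. Then $\chi'$ has
level at most $(1-1/p)\,d$, and $\pm u_\chi$ is the coefficient of $y'^{\,r-1/2}$ in
$\vph(\psi(y)\psi(y')\chi')$. By Lemma~\ref{two}, $u_\chi$ is rational with poles
only at $t=\om^k$. For $\om^k\ne1$ their order is at most $(1-1/p)\,d+4$.

Suppose that such a pole with $\om^k\ne1$ is present. Then the left side of
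(\ref{der}) has a pole of order greater than $n$. But $L_{-1}^n\chi$ is a
combination of monomials of level $d+n$ with the same $p$. So the order on the right
is at most $(1-1/p)(d+n)+4$. For large $n$ this is a contradiction, and the claim
follows. By (a) it also holds for $\vph_\nu$.

Since $f(\sigma)=1$, both $\vph$ and $\vph_\nu$ equal 1 on $\Omega$ if $\lam<1$, and
on $\psi(y)\Omega$ if $\lam>1$. So they agree on monomials with $p\le1$. Assume that
they agree on monomials with fewer than $p$ modes, where $p\ge2$, and let $\chi$
have $p-1$ modes. The annihilation modes do not contribute to
$(\vph-\vph_\nu)(\psi(y)\chi)$. This rational function then has no pole at all and
is constant. Hence $\vph-\vph_\nu$ vanishes on $\psi_{-r}\chi$ for $r\ge\frac32$.
Every monomial with $p\ge2$ modes is of this form.
\end{proof}

\section{Evaluation of the trace}

We let $\nu$ be a free parameter again and put $t=e^{\nu y}$. All quantities are
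formal power series in $\gamma$. Define
\[
 \chi=(f_\perp\otimes1)(e^{i\Gamma}\sigma),\qquad P_\nu=\vph_\nu(\chi).
\]
The vector $\chi$ does not depend on $\nu$. By Lemmas~\ref{sym} and \ref{wick} and
properties (b), (c),
\begin{equation}\label{ode}
 P=P_{1/N},\qquad P_1=1,\qquad
 \nu\,\partial_\nu\log P_\nu=\frac{\vph_\nu(L_0\chi)}{\vph_\nu(\chi)}-d_0 .
\end{equation}
As in the stress tensor method for twist fields \cite{DFMS}, we obtain the right
hand side from the two-point function
\[
 C(y,y')=\vph_\nu(\psi(y)\psi(y')\chi)\,/\,\vph_\nu(\chi).
\]
It is antisymmetric, and in each order $C-S_\nu$ is a polynomial in $\coth(\nu y/2)$
and $\coth(\nu y'/2)$.

For $n\ge1$ the series $Y=y^n(D+\mu B)$ is regular, and $Y(0)$ is a multiple of the
null vector $\eta$. Therefore $\Res\sum_aY_a\psi_a\,dy$ annihilates $\sigma$.
Conjugating with $e^{i\Gamma}$ and using (\ref{rot}), we see that
$\Res\,y^n\varepsilon\,\psi\,dy$ annihilates $e^{i\Gamma}\sigma$, and hence $\chi$.
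In other words, $y\,\varepsilon\,\psi(y)\chi$ contains no negative powers of $y$.
Now
\[
 \varepsilon^2=(1-\mu^2)\,\frac{\sinh(y/2+\gamma)}{\sinh(y/2)} .
\]
We introduce $q(y)=\cosh\nu(y+\gamma)-\cosh\nu\gamma$, with the square root
\begin{equation}\label{sq}
 \sqrt{q(y)}=\sqrt2\,\sinh\frac{\nu y}2\,
 \Big(\cosh\nu\gamma+\sinh\nu\gamma\,\coth\frac{\nu y}2\Big)^{1/2}.
\end{equation}
Both $q$ and $y^2\varepsilon^2$ equal $y(y+2\gamma)$ times an invertible power series
in $y$ and $\gamma$. So $\sqrt{q(y)}\,\psi(y)\chi$ is regular at $y=0$ too.

It follows that $tt'\sinh(\nu\delta/2)\sqrt{q(y)q(y')}\;C(y,y')$ has no poles at
finite $t,t'$. In each order it is a symmetric polynomial of degree at most two in
each variable. The singularity $C\sim1/\delta$ fixes this polynomial at $t=t'$,
which leaves only a multiple of $(t-t')^2$ undetermined. Therefore
\begin{equation}\label{C}
 C(y,y')=\frac\nu{2\sinh(\nu\delta/2)}\;
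 \frac{\frac12\big(q(y)+q(y')\big)+\beta\sinh^2(\nu\delta/2)}{\sqrt{q(y)\,q(y')}}
\end{equation}
with $\beta$ independent of $y,y'$. By (\ref{sq}), the limits for $y\to\pm\infty$
are a common factor times $e^{\pm\nu(y'+\gamma)/2}+\beta e^{\mp\nu(y'+\gamma)/2}$.
Property (a) gives $\beta=-1$ for $\lam<1$ and $\beta=1$ for $\lam>1$.

We have $L_0=\frac12\Res\,y:\!\partial_y\psi\,\psi\!:dy$, and the expectation value
of $:\!\partial_y\psi\,\psi\!:$ is the coefficient of $\delta$ in (\ref{C}):
\[
 -\frac{\nu^2}{24}+\frac18\Big(\frac{\partial_yq}q\Big)^2+\frac{\beta\nu^2}{4q}.
\]
Since we expand in $\gamma$ first, the residue is the sum of the residues at $y=0$
and $y=-2\gamma$. This gives
\[
 \nu\,\partial_\nu\log P_\nu=\frac18-d_0+\frac{\nu\gamma}8\coth\nu\gamma
 +\frac{\beta\,\nu\gamma}{4\sinh\nu\gamma}.
\]
Integrating from $\nu=1$ to $\nu=1/N$ we find
\begin{equation}\label{P}
 P=\left(\frac{\sinh\gamma}{N\sinh(\gamma/N)}\right)^{1/8}\times
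 \begin{cases}
 \big(\cosh(\gamma/2N)/\cosh(\gamma/2)\big)^{1/2}&\mbox{for }\lam<1,\\[1mm]
 \big(N\sinh(\gamma/2N)/\sinh(\gamma/2)\big)^{1/2}&\mbox{for }\lam>1.
 \end{cases}
\end{equation}
Both expressions are real analytic in $\mu\in(-1,1)$. Lemma~\ref{lim} now gives
(\ref{main}), and the Theorem is proved.\hfill$\Box$

\section{Comparison with the Corner Transfer Matrix eigenvalues}

The quantity $P$ is the contribution of one cut, so it should equal
$\Tr M^2/(\Tr M)^2$. For $N=2$ and $\lam<1$, eq.~(\ref{P}) reads
\[
 P=(1-\lam^2)^{1/16}\,\Big(\frac{1+\sqrt{1-\lam^2}}2\Big)^{1/4}.
\]
This is the value which follows from the Ising spectrum \cite{Pes,FIK}.

For $N=3$ and $\lam<1$ put $u=\lam^2/27$ and $\cosh(\gamma/3)=1+6x$. Then (\ref{P})
becomes
\begin{equation}\label{three}
 P^8=\frac{1+4x}{(1+12x)^3},\qquad x\,(1+4x)^2=w\equiv\frac u{1-27u},
\end{equation}
and
\begin{align}
 -\frac u4\,\frac{d\log P}{du}&=x\,(1+3x)^2\nonumber\\
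 &=w-2w^2+25w^3-408w^4+7568w^5-151424w^6+3185664w^7-\ldots\nonumber\\
 &=u+25u^2+646u^3+16926u^4+446831u^5\nonumber\\
 &\qquad+11851183u^6+315321756u^7+\ldots\label{ser}
\end{align}
Baxter's 17 largest eigenvalues \cite{B93}, as listed in \cite{RG}, add up to
\begin{align*}
 \Tr M&=1+2\tau+4\tau^3+6\tau^4-8\tau^5+17\tau^6+18\tau^7+\ldots,\\
 \Tr M^2&=1+2\tau^2+8\tau^6-4\tau^7+\ldots
\end{align*}
By duality his parameter $k'$ is our $\lam$, and
\[
 \tau=u+14u^2+254u^3+5150u^4+111123u^5+2495269u^6+57608712u^7+\ldots
\]
Inserting $\Tr M^2/(\Tr M)^2$ for $P$ reproduces all seven coefficients of
(\ref{ser}).

For $\lam>1$ we can compare with perturbation theory. At order $\mu^2$ the connected
amplitude for heights $k,k'$ on the two sides of the cut is $\mu^2a_ka_{k'}$ if
$1\le k\le k'<N$, and zero otherwise. To leading order this gives
\[
 1-P=2\mu^4\sum_{k\le k'}|a_ka_{k'}|^2=\frac{1-N^{-4}}{120}\,\mu^4,
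\]
in agreement with (\ref{P}).

When $\lam\to1$ from either side, (\ref{main}) behaves as
\begin{equation}
 \lim\Tr\rho_\ell^2\;\simeq\;N^{-1/4}\,\Big(\frac{|1-\lam|}2\Big)^{(N-1)/(4N)} .
\end{equation}
For $N\ge3$ this describes the state (\ref{state}), which near $\lam=1$ is no longer
the ground state of $H$. The exponent equals the prediction of Calabrese and Cardy
\cite{CC} for the non-chiral parafermion theory, which has central charge
$2(N-1)/(N+2)$ and correlation length exponent $(N+2)/(2N)$.

This is in line with Baxter's argument that the spectrum of $M$ does not depend on
the rapidities \cite{B07}, and with the numerical data of \cite{RG} at different
chiral angles. We therefore expect (\ref{main}) to hold in the massive phases of the
general integrable chiral Potts chain, but we have proved it only on the
superintegrable line. The individual eigenvalues and the traces $\Tr\rho^n$ with
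$n\ge3$ remain open.

\end{document}
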